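\documentclass[notitlepage,aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hSD}{h_{\mathrm{SD}}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Square Lattice Is Not the Most Efficient Spatially Periodic Mixer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rod motions in a doubly periodic domain are compared by their topological
entropy per operation, where an operation is a set of simultaneous exchanges
along disjoint edges of a graph embedded in the torus. The largest value known
is $\log(\phi+\sqrt\phi)=1.061275\ldots$, with $\phi$ the golden ratio. Smith
and Dunn attained it on the square lattice and conjectured that it is optimal
among regular lattices. An explicit protocol on an irregular graph is proved
here to exceed this value. The gain is small, and comes from a mode localised
near two of the rods. It is also shown that the entropy per operation on the
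torus is uniformly bounded away from the elementary limit $\log3$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how quickly a spatially periodic array of rods can be made to stretch
material lines. The braid traced by the rods gives a lower bound on the
topological entropy of the flow, whatever the fluid~\cite{BAS}. Finn,
Thiffeault and Gouillart~\cite{FTG} carried this idea to the cylinder and the
torus. They computed the entropies of particular two-rod braids, and left open
the search for better ones. An algorithm for general torus braids
followed~\cite{FT07}.

A comparison between braids needs a cost. Entropy per generator was optimised
in Ref.~\cite{DDM}, and studied for a single moving rod in Ref.~\cite{BH}. Finn
and Thiffeault~\cite{FT11} counted simultaneous exchanges as one operation, and
found the optimum $\log(1+\sqrt2)$ for rods in a ring. Smith and
Dunn~\cite{SD} extended their measure, the topological entropy per operation
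(TEPO), to any graph embedded in a surface. On the square lattice they found a
torus braid with TEPO
\begin{equation}
\hSD=\log\lambda=1.061275\ldots,\qquad
\lambda=\phi+\sqrt\phi,\quad \phi=\tfrac12(1+\sqrt5).
\end{equation}
To our knowledge this is the best value known for a spatially periodic mixer.
Smith and Dunn conjectured that it is the maximum over all regular maps on the
torus, that is, over the square, triangular and hexagonal lattices.

We show that the record can be broken once regularity is dropped.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $\beta_N$ be the torus braid
of Section~\ref{sec:mixer}, which consists of sixteen operations on a graph of
valence at most six. Its TEPO exceeds $\hSD$ if $N\ge72$, and exceeds
$\hSD+4\times10^{-5}$ if $N\ge200$.}

\medskip\noindent\textbf{Theorem 2.} \textit{Every protocol on a graph embedded
in the torus, of any valence and with exchanges of either handedness, has TEPO
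at most $\log3-8\times10^{-5}$.}

\medskip\noindent The supremum $h_*$ of the TEPO over all graphs on the torus
therefore lies strictly between its two natural candidates:
\begin{equation}
\hSD<1.06131<h_*<1.09854<\log3 .
\end{equation}
Our graph is not a regular map, so Theorem~1 does not contradict the conjecture
as Smith and Dunn state it. It shows that their hypothesis of regularity cannot
be removed.

Section~\ref{sec:graphs} fixes the definitions. In Section~\ref{sec:mixer} we
build the mixer and reduce its stretching to a linear recurrence, which is
analysed in Section~\ref{sec:lower} to prove Theorem~1. Theorem~2 is proved in
Section~\ref{sec:upper}, and Section~\ref{sec:discussion} discusses what remains
open. No simulation is used, and every constant can be checked by hand.

\section{Braiding on an Embedded Graph}
\label{sec:graphs}

Let $G$ be a finite graph embedded in the torus, with a rod at each vertex.
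Multiple edges are allowed, as in Ref.~\cite{SD}. An \emph{exchange} along an
edge is a clockwise or anticlockwise half-twist of its two rods, supported in a
thin disc around the edge. An \emph{operation} is a set of exchanges along edges
with no common vertex. These edges and their vertices are then called
\emph{active}. A rod that never moves is a \emph{baffle}.

A \emph{protocol} is a finite sequence of operations, repeated periodically. Its
entropy is the least topological entropy of a homeomorphism in its isotopy class
relative to the rods. Its TEPO is this entropy divided by the number of
operations. Both theorems remain true if we divide instead by the least number
of operations that produce the braid.

We need to know how an exchange along $e$ acts on the edges. It maps $e$ to
itself. Any other edge $f$ that ends at a vertex $v$ of $e$ is prolonged there
by a copy of $e$, which we call a \emph{flank}. The junction between $f$ and its
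flank avoids $v$ by passing through the sector that runs from $e$ to $f$. This
sector runs clockwise for an anticlockwise exchange, and anticlockwise for a
clockwise one. We call its sense of rotation \emph{forward}. The forward sense
is the same at both ends of $e$.

\section{A Mixer Built from Nested Links}
\label{sec:mixer}

\subsection{The Graph and the Protocol}

Fix $N\ge1$. The moving rods sit at vertices $P_{-N},\ldots,P_{N+1}$. For
$|\ell|\le N$, the edges joining $P_\ell$ to $P_{\ell+1}$ form \emph{link}
$\ell$.

Link $0$ is the \emph{core}. On the unit torus put $P_0=(\frac14,\frac14)$ and
$P_1=(\frac34,\frac34)$, and join them by the four diagonal segments. Number
these $1,2,3,4$ clockwise at $P_0$. The half-turn about $(\frac12,\frac12)$
swaps the two rods and preserves each segment, so the numbering is also
clockwise at $P_1$.

Every other link has two edges. In the corner at $P_1$ between edges $4$ and
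$1$, draw a small lens bounded by two edges from $P_1$ to $P_2$. Inside this
lens draw a smaller one from $P_2$ to $P_3$, and continue up to $P_{N+1}$. Number
the edges of each lens $1,2$, clockwise at the vertex from which it was drawn.
Repeat the construction at $P_0$ to get links $-1,\ldots,-N$. We call the two
nested families the \emph{arms}.

Reading clockwise at any $P_\ell$, we now meet the edges of its even link in
increasing order, followed by those of its odd link in increasing order. (An end
vertex has only one link.) This gives an ordered list of the edges at each
vertex. In the corner between the last and first edges of each list, place a
baffle close to the vertex. Join it to the vertex by a short \emph{slit}, which
is not an edge of $G$. There are $2N+2$ moving rods and $2N+2$ baffles.

All exchanges are anticlockwise. A \emph{cycle} consists of four operations. The
first two use a first and then a second edge of every even link. The last two do
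the same for every odd link. A link in an arm always uses edge $1$ and then edge
$2$. In cycle $m$ the core uses edge $p$ and then edge $q$, where
\begin{equation}
(p,q)=(3,4),\ (2,3),\ (1,2),\ (1,4)\quad\text{for}\quad m\equiv1,2,3,4 \pmod 4 .
\label{eq:schedule}
\end{equation}
The protocol $\beta_N$ consists of four cycles.

\subsection{Representation on a Double Cover}

We bound the entropy by homology in a branched cover. This is the method behind
the Burau estimate of Fried and Kolev~\cite{Fried,Kolev,BB}.

Cut two copies of the torus along the slits and glue them crosswise. The result
is a closed double cover $\Sigma$, branched over the rods and baffles. Orient
each edge from its vertex of even index to its vertex of odd index. Let
$\gamma_e$ be the closed curve in $\Sigma$ that follows $e$ on the first sheet
and returns on the second.

Angles are halved at a branch point. The curves $\gamma_e$ therefore pass
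straight through it, with their first-sheet halves lying in one half-plane in
the order of the list. Up to an overall sign, the intersection form is thus
\begin{equation}
\langle\gamma_e,\gamma_f\rangle=\sum_{v\in e\cap f}
\begin{cases}+1&\text{if $e$ precedes $f$ at $v$,}\\
-1&\text{if $f$ precedes $e$ at $v$,}\end{cases}
\qquad e\ne f .
\label{eq:form}
\end{equation}

The exchange along $e$ lifts to a Dehn twist about $\gamma_e$~\cite{FM}, which
acts on homology by
\begin{equation}
y\mapsto y+\langle y,\gamma_e\rangle\gamma_e .
\label{eq:twist}
\end{equation}
To confirm the sign, take an edge $f$ that meets $e$ at one vertex and follows
it there. The junction described in Section~\ref{sec:graphs} does not cross the
slit, so $\gamma_f\mapsto\gamma_f-\gamma_e$, in agreement with~\eqref{eq:twist}.

We apply~\eqref{eq:twist} to formal sums $y=\sum_e y_e\gamma_e$. A formal sum
that vanishes in homology is fixed by every twist. Hence an eigenvalue
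$\Lambda>1$ of $\beta_N$ on formal sums is also an eigenvalue on $H_1(\Sigma)$.
Every homeomorphism in the class of $\beta_N$ lifts to $\Sigma$ with the same
entropy~\cite{Bowen}. That entropy is at least the logarithm of the spectral
radius on first homology~\cite{Manning}. So $\beta_N$ has TEPO at least
$\frac1{16}\log\Lambda$.

\subsection{The Response of a Link}

By~\eqref{eq:form} and~\eqref{eq:twist}, an exchange along edge $a$ of a link
changes only the coefficient $y_a$. The link's own edges contribute
\begin{equation}
y_a\mapsto y_a+2\Bigl(\sum_{b<a}y_b-\sum_{b>a}y_b\Bigr).
\label{eq:internal}
\end{equation}
In addition, the sum of all coefficients on the two neighbouring links is
subtracted if the link is even, and added if it is odd.

Let $\mathbf y_\ell(m)$ be $(-1)^m$ times the vector of coefficients on link
$\ell$ after cycle $m$. Let $S_\ell(m)$ be the sum of its entries, with
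$S_{\pm(N+1)}=0$. Then every link obeys
\begin{equation}
\mathbf y_\ell(m)=A\,\mathbf y_\ell(m-1)+g_\ell(m)\,\mathbf b,
\label{eq:rec}
\end{equation}
with input
\begin{equation}
g_\ell(m)=\begin{cases}
S_{\ell-1}(m-1)+S_{\ell+1}(m-1),&\ell\text{ even},\\
S_{\ell-1}(m)+S_{\ell+1}(m),&\ell\text{ odd}.\end{cases}
\end{equation}
The matrix $A$ negates the vector and then applies~\eqref{eq:internal} for the
two edges used in cycle $m$. The vector $\mathbf b$ has entry $1$ at the first
of these edges and entry $3$ at the second.

For a link in an arm,
\begin{equation}
A=\begin{bmatrix}-1&2\\-2&3\end{bmatrix},\qquad
\mathbf b=\begin{bmatrix}1\\3\end{bmatrix},\qquad
A^j\mathbf b=\begin{bmatrix}4j+1\\4j+3\end{bmatrix}.
\end{equation}
A unit input thus contributes $8j+4$ to $S_\ell$ after $j$ further cycles.

For the core, write the corresponding contribution of a unit input in cycle $m$
as $8j+4+d_j(m)$. Then $d_0=0$, and Table~\ref{tab:core} gives $d_1,d_2,d_3$.
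Each step~\eqref{eq:internal} at most triples the sum of the absolute values of
the entries. That sum is at most $456$ for $j=3$, so
\begin{equation}
|d_j(m)|\le456\cdot9^{j-3}+8j+4\le500\cdot9^{j-3}\qquad(j\ge4).
\label{eq:tail}
\end{equation}

\begin{table}[h]
\caption{Coefficients on the core, $j$ cycles after a unit input in cycle $m$.}
\label{tab:core}
\begin{tabular}{c|ccc|rrr}
\hline\hline
$m$&$j=1$&$j=2$&$j=3$&$d_1$&$d_2$&$d_3$\\ \hline
1&$(0,8,21,-3)$&$(52,132,-21,3)$&$(176,-132,21,127)$&14&146&164\\
2&$(8,21,-3,0)$&$(28,-21,3,20)$&$(-28,21,23,12)$&14&10&0\\
3&$(5,-3,0,4)$&$(-5,3,4,0)$&$(5,15,36,0)$&$-6$&$-18$&28\\
4&$(-1,0,4,3)$&$(1,16,36,-3)$&$(97,244,-36,3)$&$-6$&30&280\\
\hline\hline
\end{tabular}
\end{table}

The $d_j$ in the table have positive means, so on average the core responds more
strongly than the other links. The column $d_1$ explains the
schedule~\eqref{eq:schedule}. If $(p,q)$ is followed by $(p',q')$ with $p'<q$,
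then~\eqref{eq:internal} gives
\begin{equation}
d_1=6\sgn(p-p')+6\sgn(q-q')+2\bigl(1+\sgn(p-q')\bigr).
\end{equation}
Only the direction of a change matters, and not its size. In~\eqref{eq:schedule}
each index goes down twice by one and comes back up once by two, which leaves a
net gain.

\section{The Entropy Lower Bound}
\label{sec:lower}

We look for a solution of~\eqref{eq:rec} that equals $w^{2m}$ times a sequence
of period four. A nonzero solution of this form gives $\Lambda=w^8$, and hence a
TEPO of at least $\frac12\log w$. Throughout we take
\begin{equation}
\lambda^2=8.3524\ldots\le w\le8.36,\qquad x=w^{-2}\in[0.0143,\,0.01434].
\label{eq:range}
\end{equation}
Since $w^2>9$, we may recover each $\mathbf y_\ell$ by summing its responses to
all past inputs.

\subsection{The Arms}

Sequences of the required form are spanned by the four modes $\omega^{2m}$,
where $\omega=we^{\i\pi k/4}$ and $k=-1,0,1,2$. A link in an arm multiplies such
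an input by
\begin{equation}
H(\omega)=\sum_{j\ge0}(8j+4)\omega^{-2j}=\frac{4(1+\omega^{-2})}{(1-\omega^{-2})^2}.
\end{equation}
Put $S_\ell=u_\ell\omega^{2m}$ for even $\ell$ and $S_\ell=u_\ell\omega^{2m+1}$
for odd $\ell$, with $u_{-\ell}=u_\ell$. The equations for the arms become
\begin{equation}
u_{\ell-1}+u_{\ell+1}=2c\,u_\ell,\qquad
c=\frac{\omega}{2H(\omega)}=\frac z8-\frac1{2z},\qquad z=\omega+\omega^{-1}.
\label{eq:disp}
\end{equation}
For real $\omega=w$, the number $c$ increases with $w$. It equals $1$ when
$z=4+2\sqrt5$. Since $\lambda+\lambda^{-1}=2\phi$, this happens exactly at
$w=\lambda^2$. An infinite arm would thus stretch at the Smith--Dunn rate.

The end condition $u_{N+1}=0$ gives $u_1=r_Nu_0$, where
\begin{equation}
r_0=0,\qquad r_L=\frac1{2c-r_{L-1}} .
\label{eq:cf}
\end{equation}
The denominators do not vanish, as we shall see below. The input to the core is
$g_0=2u_1\omega^{2m-1}$, so the arms impose $S_0=(cH/r_N)\,g_0$ on each mode.

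Now write $g_0(m)=w^{2m}\nu(m)$, with $\nu$ of period four. The core itself
gives $S_0=w^{2m}(H+V)\nu$, where $H$ acts mode by mode and
\begin{equation}
(V\nu)(m)=\sum_{j\ge1}x^j\,d_j(m-j)\,\nu(m-j).
\end{equation}
We therefore obtain a solution whenever
\begin{equation}
(\Gamma-V)\nu=0,\qquad \nu\neq0,
\label{eq:eig}
\end{equation}
where $\Gamma$ multiplies mode $k$ by $\Gamma_k=H(\omega)\,(c/r_N-1)$. Both
operators commute with complex conjugation. For $\Gamma$ this uses the fact that
$H(\omega)(c/r_N-1)$ is even in $\omega$.

For $k=0$ write $c=\cosh\kappa$ with $\kappa\ge0$. Then
$r_L=\sinh L\kappa/\sinh(L+1)\kappa$, and
\begin{equation}
\Gamma_0=H(w)\,\psi(\kappa),\qquad
\psi(\kappa)=\sinh^2\kappa+\sinh\kappa\cosh\kappa\coth N\kappa .
\label{eq:psi}
\end{equation}
Here $\psi(0)=1/N$, and $4.17<H(w)<4.18$ by~\eqref{eq:range}.

For $k\ne0$ the numbers $z$ and $-1/z$ have imaginary parts of the same sign.
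Hence
\begin{equation}
\eta=|\mathrm{Im}\,c|\ge\frac{w-w^{-1}}{8\sqrt2},\qquad \eta^2>0.529 .
\end{equation}
By induction in~\eqref{eq:cf}, $\mathrm{Im}\,r_L$ is zero or opposite in sign to
$\mathrm{Im}\,c$. It follows that $|c-r_N|\ge\eta$ and $1/|r_L|\ge2\eta$ for
$L\geq1$. Also $|H(\omega)|\ge4(1-x)/(1+x)^2>3.8$. Therefore
\begin{equation}
|\Gamma_k|\ge2\eta^2|H(\omega)|>4\qquad(k\ne0).
\label{eq:gap}
\end{equation}

\subsection{Eliminating the Oscillating Modes}

We follow the usual treatment of a weakly bound state in one
dimension~\cite{Simon}. Give sequences of period four the root-mean-square norm.
Split them into constants and sequences of mean zero, labelled $0$ and $\perp$.

The $j$th term of $V$ is $x^j$ times a multiplication by $d_j$, followed by a
shift. The shift is an isometry that preserves the splitting. Multiplication by
$d_j$ has norm $\max|d_j|$. Its constant block is the mean of $d_j$, and each
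off-diagonal block has norm equal to the standard deviation of $d_j$.

For $j=1,2,3$, Table~\ref{tab:core} gives means $4,42,118$, standard deviations
at most $10,63,113$, and maxima $14,146,280$. By~\eqref{eq:tail}, the remaining
terms have total norm at most $\epsilon=4500x^4/(1-9x)<0.00022$. Thus
\begin{align}
|V_{00}-(4x+42x^2+118x^3)|&\le\epsilon,\qquad\text{so}\qquad 0.0659<V_{00}<0.0666,\\
\|V_{0\perp}\|,\ \|V_{\perp0}\|&\le10x+63x^2+113x^3+\epsilon<0.157,\\
\|V_{\perp\perp}\|&\le14x+146x^2+280x^3+\epsilon<0.232 .
\end{align}

By~\eqref{eq:gap}, the block $\Gamma_\perp-V_{\perp\perp}$ is invertible. So
\eqref{eq:eig} has a solution whenever $\Gamma_0=W$, where
\begin{equation}
W=V_{00}+V_{0\perp}(\Gamma_\perp-V_{\perp\perp})^{-1}V_{\perp0}
\end{equation}
is a real, continuous function of $w$. Its second term is smaller in modulus
than $0.157^2/(4-0.232)<0.0066$. Uniformly in $N$, we conclude that
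\begin{equation}
0.0593<W<0.0732 .
\label{eq:W}
\end{equation}

\subsection{Locating the Eigenvalue}

By~\eqref{eq:psi} and~\eqref{eq:W}, we have $\Gamma_0<W$ wherever $\psi<0.014$.
At $w=8.36$ we have $c>1.0009$, so $\psi\ge\kappa>0.04$ and $\Gamma_0>W$.

If $N\ge72$, then $\psi(0)=1/N<0.014$. The intermediate value theorem gives a
root of $\Gamma_0=W$ with $w>\lambda^2$. The TEPO therefore exceeds $\hSD$.

If $N\ge200$, then $\coth(0.0135N)<1.0091$ and $\psi(0.0135)<0.0139$. There is
then a root with $\kappa>0.0135$, and so with $c-1>9.1\times10^{-5}$. With
$h=\frac12\log w$, we have on the range~\eqref{eq:range}
\begin{equation}
\frac{dc}{dh}=2\bigl(w-w^{-1}\bigr)\Bigl(\frac18+\frac1{2z^2}\Bigr)<2.2 .
\end{equation}
Hence $h-\hSD>4\times10^{-5}$ at the root. This proves Theorem~1.

\section{An Upper Bound for All Graphs on the Torus}
\label{sec:upper}

An operation replaces an edge by at most three edges, which gives the elementary
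bound $\log3$. We now show that the torus has too little room for this tripling
to be sustained.

\subsection{Counting Edge-paths}

Add unused edges to $G$ until every face is a disc. The entropy of a braid $\beta$ equals
that of its inverse. It is the largest growth rate, over closed curves $\gamma$,
of the intersection numbers of $\beta^{-n}\gamma$ with the edges~\cite{FLP}.
Equivalently, we may intersect $\gamma$ with the images of the edges under
$\beta^n$.

We represent such an image by an edge-path, pushed slightly off each
intermediate rod with whatever winding is needed. Its intersection number with
$\gamma$ is at most a constant times its length. It is therefore enough to bound
the growth of the vector $Y$, where $Y(v)$ counts the ends at $v$ of the edges
in the path.

In one operation each end acquires at most one flank. Thus $Y$ is replaced by a
vector that is at most $3\Pi Y$, where
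\begin{equation}
(\Pi Y)(v)=\tfrac13\bigl(2Y(v)+Y(v')\bigr)
\end{equation}
if $vv'$ is an active edge, and $(\Pi Y)(v)=Y(v)$ if $v$ is inactive.

Consider five consecutive operations, at times $1,\ldots,5$. Call a vertex $v$
\emph{orderly} if the following three conditions hold.
\begin{enumerate}
\item It is active at every time $t$, along an edge $e_t$.
\item The edges $e_1,\ldots,e_5$ are distinct.
\item For $s\le t-2$, the edge $e_t$ lies inside the sector that runs from
$e_{t-1}$ to $e_s$ in the forward sense of the exchange along $e_{t-1}$.
\end{enumerate}
Let $I$ be the set of the other vertices, and $\mathbf 1_I$ its indicator. We
claim that the path after five operations can be chosen so that its vector $Y'$
satisfies
\begin{equation}
0\le Y'\le3^5\,\Pi_5\cdots\Pi_1Y-2\,\mathbf 1_IY .
\label{eq:saving}
\end{equation}

Take $v\in I$, and let $t$ be the first time at which a condition fails there.
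Before time $t$ we keep all the flanks at $v$, and we never delete an edge. So
after each time $s<t$ the path contains at least $Y(v)$ copies of $e_s$. There
are three cases.
\begin{enumerate}
\item If $v$ is inactive, its count is unchanged instead of being tripled.
\item If $e_t=e_s$, neither end of a copy of $e_s$ acquires a flank.
\item If $e_t$ lies outside the sector from $e_{t-1}$ to $e_s$, it misses the
junction between each copy of $e_s$ and its latest flank. The exchange leaves
that junction alone, and two flanks are saved.
\end{enumerate}
In each case at least $2Y(v)$ ends are saved at $v$. The matrices $3\Pi_t$ are
entrywise at least the identity, so the savings persist to time $5$. This
proves~\eqref{eq:saving}.

\subsection{Orderly Vertices Are Sparse}

We next show that any $n$ orderly vertices span at most $2n$ of the edges used
in the five operations. The count is in the spirit of Klyachko's
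lemma~\cite{Klyachko}.

At an orderly vertex the edges $e_1,\ldots,e_t$ divide the directions into
gaps. Consider the gap immediately forward of $e_t$. By the third condition it
contains $e_{t+1}$, and hence also the gap immediately forward of $e_{t+1}$. By
induction it contains all later edges.

Let $K$ be a component of the spanned subgraph, with $n_K$ vertices, $E_K\ge1$
edges and $F_K$ boundary walks. On each boundary walk choose an edge with the
latest time. The walk turns through a corner at each end of this edge, and
exactly one of the two corners is on the forward side. Let $v$ be the vertex of
that corner.

If $K$ had a later edge at $v$, the corner would lead to a later edge, contrary
to our choice. So the walk passes through the forward corner of the latest edge
of $K$ at $v$. There is only one such corner at each vertex, and therefore
$F_K\le n_K$. Since $K$ lies in the torus, $n_K-E_K+F_K\ge0$. Thus
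$E_K\le2n_K$, as required.

By Hakimi's theorem~\cite{Hakimi}, the edges between orderly vertices can now be
oriented with at most two leaving each vertex. Orient the edges between $I$ and
its complement away from $I$. We use the orientation as in Hayes's bound for
planar graphs~\cite{Hayes}. With $\alpha=\sqrt{3/2}$, an edge from $u$ to $v$
satisfies
\begin{equation}
(y_u-y_v)^2\ge(1-\alpha)y_u^2+(1-\alpha^{-1})y_v^2
\end{equation}
for every vector $y$. Summing, an orderly vertex receives a coefficient of at
least $5-2\sqrt6>0.101$. A vertex of $I$ receives at least $5(1-\alpha)>-1.124$.

Let $D_t(y)$ be the sum of $(y_u-y_v)^2$ over the edges active at time $t$. For
$y$ of unit Euclidean norm we have shown that
\begin{equation}
\sum_{t=1}^5D_t(y)\ge0.101-1.225\,\theta^2,\qquad \theta=\|\mathbf 1_Iy\| .
\label{eq:dirichlet}
\end{equation}

\subsection{Growth over Five Operations}

Put $y=y_0=Y/\|Y\|$, $y_t=\Pi_ty_{t-1}$ and $y'=3^{-5}Y'/\|Y\|$. Let
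$\Delta_t=\|y_{t-1}\|^2-\|y_t\|^2$ and $\Delta=\sum_t\Delta_t$. A direct
calculation on each active edge gives
\begin{equation}
\Delta_t=\tfrac49D_t(y_{t-1}),\qquad \|y_t-y_{t-1}\|^2=\tfrac12\Delta_t .
\end{equation}
The seminorm $D_t^{1/2}$ is at most $\sqrt2$ times the norm. It follows that
\begin{equation}
D_t(y)^{1/2}\le\tfrac32\Delta_t^{1/2}+\sum_{s<t}\Delta_s^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_tD_t(y)\le21.25\,\Delta$ and
$\|y_5-y\|^2\le\frac52\Delta$.

If $\Delta\ge10^{-3}$, then $\|y'\|^2\le\|y_5\|^2\le1-10^{-3}$. Otherwise
$\|y_5-y\|\le0.05$, and~\eqref{eq:dirichlet} forces $\theta>\frac14$. With
$\delta=2/3^5$, the bound~\eqref{eq:saving} then gives
\begin{equation}
\|y'\|^2\le\|y_5-\delta\,\mathbf 1_Iy\|^2
\le1-2\delta\theta(\theta-0.05)+\delta^2\theta^2<1-8\times10^{-4}.
\end{equation}
In both cases five operations multiply $\|Y\|$ by at most
$3^5(1-8\times10^{-4})^{1/2}$. Iterating and taking logarithms proves Theorem~2.

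\section{Discussion}
\label{sec:discussion}

We have constructed a spatially periodic mixer whose entropy per operation is
larger than that of the best known lattice braid. Its arms stretch at almost
the Smith--Dunn rate, while its core responds about $1.5\%$ more strongly than a
link of an arm. In one dimension a weak local excess is enough to bind a mode,
provided that the ends are far away. The schedule~\eqref{eq:schedule} is
essential: if the core keeps a fixed pair of edges then $V=0$, and our estimate
gives no excess.

The excess that we prove is very small, because the binding is quadratic in the
local gain. The example also needs many rods, namely $292$ when $N=72$, of which
half are baffles. The TEPO does not charge for idle rods or for edges of unequal
length. The construction therefore settles a question of principle, and is not
offered as a practical device.

Neither bound on $h_*$ is likely to be sharp. We do not know its value, or
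whether any finite graph attains it. We have also not settled the conjecture for
regular maps. However, our graph has the same maximum valence as the triangular
lattice and lies on the same surface. A proof for the triangular lattice must
therefore use more than these two properties.

\end{document}
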